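\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rev}{\mathrm{rev}}

\title{Minimal modular extensions of near-group \\ braided fusion categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

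\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of A.\ Schopieray's classification of the braided near-group fusion categories which have a minimal modular extension. Every case of nonexistence comes from taking the trace of one identity in the braid group on three strands. The trace forces the quadratic form of a Tambara-Yamagami braiding to equal $-1$ on all nonzero elements, which can happen only on a group of order $4$. The argument needs neither obstruction theory nor any classification of twisted doubles.
\end{abstract}

\section{Introduction}

A nondegenerately braided fusion category containing a given braided fusion category $\cC$ has Frobenius-Perron dimension at least $\FPdim(\cC)\FPdim(C_\cC(\cC))$, where $C_\cC(\cC)$ is the symmetric center of $\cC$. M.\ M\"uger conjectured that this bound is always attained \cite[Conjecture 5.2]{mug}, and V.\ Drinfeld found counterexamples in unpublished work. When $C_\cC(\cC)\simeq\Rep(G)$ is Tannakian, the question is governed by an obstruction in $H^4(G,\mathbb{C}^\times)$ \cite{ENOhom,GVR,JOY}. C.\ Galindo and C.\ F.\ Venegas-Ram\'irez obtained counterexamples by computing this obstruction \cite[Section 4.3]{GVR}, and the example of dimension $8$ is known in physics as the anomalous projective semion \cite{CBVF}.

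A.\ Schopieray settled the question for all braided near-group fusion categories \cite{Sch}, and our purpose is to give a simpler proof of his result, Theorem \ref{main} below. The difficulty lies in the nonsymmetrically braided Tambara-Yamagami categories, for which Figure \ref{summary} displays the answer.

\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|cc|c|}
\hline \cC & \FPdim(\cC) & \FPdim(C_\cC(\cC)) & \text{minimal modular extension}\\\hline\hline
\cC(\chi_n^1,\tau) & 2^{n+1} & 2^{n-1} & \text{a product of $n$ Ising categories}\\
\cC(\chi_2^0,1/2) & 8 & 4 & \text{a factor of $\cZ(\Vect_{Q_8}^\gamma)$ or its reverse}\\
\cC(\chi_2^0,-1/2) & 8 & 4 & \text{none}\\
\cC(\chi_{2n}^0,\tau),\ n\geq2 & 2^{2n+1} & 2^{2n} & \text{none}\\
\hline
\end{array}
\end{equation*}
\caption{Nonsymmetrically braided Tambara-Yamagami categories (notation of Section \ref{TY})}
\label{summary}
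\end{figure}

The last two rows are proved in \cite{Sch} by describing a hypothetical extension in detail. It is shown to be integral, to have twists of order $16$, and to be a factor of a twisted double of an extraspecial $2$-group. A bound on Frobenius-Schur exponents \cite{GMN} then gives the last row. The third row requires in addition the classification of twisted doubles of groups of order $8$ \cite{GMN,MU} and a count of extensions based on \cite{LKW}.

We obtain both rows from one computation. Let $x$ be the noninvertible simple object of $\cC$, let $A$ be the group of invertible objects, and let $q$ be the quadratic form on $A$ which describes the braiding. A minimal extension is faithfully graded by $A$, and the double braiding of $x$ with a simple object $y$ of degree $a\neq0$ squares to $-1$. The trace of a braid identity on $x\otimes x\otimes y$ turns this into $q(a)=-1$. Hence the Gauss sum of $q$ is $2-|A|$. As its square must be $|A|$, we get $|A|=4$, and its sign determines $\tau$. This trace computation is the new step. The facts about $x\otimes y$ which precede it are derived in \cite{Sch} from the orthogonality relations and the Verlinde formula, and the extensions in the first two rows are those found in \cite{Sch}; we prove all of this directly. Like \cite{Sch}, we take as given the list of braided near-group fusion categories \cite{TamYam,Sie,Tho}.

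Section \ref{pre} states the standard results we use. Section \ref{small} constructs the extensions in the second row of Figure \ref{summary}. Section \ref{general} contains the trace computation and the products of Ising categories, and Section \ref{near} assembles the classification.

\section{Preliminaries}\label{pre}

\subsection{Braided fusion categories}\label{braid}

We work over $\mathbb{C}$ and follow \cite{EGNO}. Let $\cD$ be a braided fusion category. Its invertible objects generate the fusion subcategory $\cD_\pt$, the objects $y\otimes y^\ast$ with $y$ simple generate $\cD_\ad$, and $\cD^\rev$ is $\cD$ with the reverse braiding. We write $u\subset v$ when $u$ is isomorphic to a direct summand of $v$. The double braiding is
\[
M_{u,v}:=c_{v,u}c_{u,v}\in\mathrm{End}(u\otimes v).
\]
By the hexagon axioms, if $M_{u,w}$ and $M_{v,w}$ are scalars then $M_{u\otimes v,w}$ is their product, and similarly in the second variable. We say $u$ \emph{centralizes} $v$ if $M_{u,v}=\id$. The objects centralizing a fusion subcategory $\cE$ form the fusion subcategory $C_\cD(\cE)$, and $\cD$ is \emph{nondegenerate} if $C_\cD(\cD)$ is trivial. For nondegenerate $\cD$ one has \cite[Theorem 8.21.5 \& Corollary 8.22.8]{EGNO}
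\begin{equation}\label{cent}
\FPdim(\cE)\FPdim(C_\cD(\cE))=\FPdim(\cD),\qquad C_\cD(\cD_\pt)=\cD_\ad,\qquad C_\cD(\cD_\ad)=\cD_\pt.
\end{equation}
If $\cE$ is nondegenerate as well, then so is $C_\cD(\cE)$ \cite[Theorem 3.13]{DGNO}.

When $\FPdim(\cD)\in\mathbb{Z}$, we equip $\cD$ with the unique spherical structure for which $\dim=\FPdim$ \cite[Corollary 9.6.6]{EGNO}. It provides a trace $\mathrm{Tr}$ and a twist $\theta$, which is a natural automorphism of the identity functor satisfying
\begin{equation}\label{twist}
\theta_{u\otimes v}=(\theta_u\otimes\theta_v)M_{u,v}.
\end{equation}
The numbers $S_{u,v}:=\mathrm{Tr}(M_{u,v})$ are symmetric in $u,v$ and additive in each. For simple $w$ they satisfy \cite[Proposition 8.13.10]{EGNO}
\begin{equation}\label{Smult}
S_{u,w}S_{v,w}=\dim(w)S_{u\otimes v,w}.
\end{equation}

\begin{definition}
A \emph{minimal nondegenerate cover} of a braided fusion category $\cC$ is a nondegenerate braided fusion category $\cD$ which contains $\cC$, up to braided equivalence, as a fusion subcategory, and has $\FPdim(\cD)=\FPdim(\cC)\FPdim(C_\cC(\cC))$. Together with an embedding of $\cC$ and a spherical structure on $\cD$, it is a \emph{minimal modular extension}.
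\end{definition}

In particular, a minimal nondegenerate cover of integer Frobenius-Perron dimension always gives a minimal modular extension.

\subsection{Braided Tambara-Yamagami categories}\label{TY}

A fusion category is \emph{near-group} if it has a unique noninvertible simple object $x$ up to isomorphism. Let $A$ be its group of invertible objects. The category is \emph{Tambara-Yamagami} if $x\otimes x\cong\bigoplus_{g\in A}g$.

Braided Tambara-Yamagami categories are described in \cite{TamYam} and \cite[Theorem 1.2 \& Section 2.3]{Sie}; see also \cite[Corollary 4.10]{Gal}. The group $A$ is $(\mathbb{Z}/2\mathbb{Z})^{\oplus n}$ for some $n\geq1$. The fusion category, denoted $\cC(\chi,\tau)$, is given by a nondegenerate symmetric bicharacter $\chi:A\times A\to\{\pm1\}$ and a number $\tau$ with $\tau^2=1/|A|$. The braiding is given by $q:A\to\mathbb{C}^\times$ and $\alpha\in\mathbb{C}^\times$ such that
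\begin{equation}\label{data}
q(g+h)=q(g)q(h)\chi(g,h),\qquad\alpha^2=\tau\sum_{g\in A}q(g),
\end{equation}
through the formulas
\begin{equation}\label{braiding}
c_{g,h}=\chi(g,h),\qquad c_{g,x}=c_{x,g}=q(g),\qquad c_{x,x}=\bigoplus_{g\in A}\alpha\,q(g)^{-1}\,\id_g.
\end{equation}
All such data occur. The scalars by which $c_{x,x}$ acts on the summands $g\in A$ determine $\alpha$ and $q$, hence $\chi$ and $\tau$ by (\ref{data}), and hence the category up to braided equivalence.

We have $M_{g,h}=1$ and $M_{g,x}=q(g)^2=\chi(g,g)$, so there are two cases for $\cC=\cC(\chi,\tau)$.
\begin{itemize}
\item[(i)] Suppose $\chi(g,g)=1$ for all $g$. Then $n$ is even and we write $\chi=\chi_n^0$. Here $q$ takes values in $\{\pm1\}$, and $M_{x,x}$ is the scalar $\alpha^2$. Since $(\sum_gq(g))^2=\sum_{g,h}q(g)q(g+h)=\sum_{g,h}q(h)\chi(g,h)=|A|$, we have $\alpha^2=\pm1$. So either $\cC$ is symmetric, or $\alpha^2=-1$ and $C_\cC(\cC)=\cC_\pt$.
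\item[(ii)] Otherwise $A$ has a basis $g_1,\ldots,g_n$ with $\chi(g_j,g_k)=(-1)^{\delta_{jk}}$ \cite{Alb}, and we write $\chi=\chi_n^1$. The simple objects of $C_\cC(\cC)$ form the kernel of the nontrivial character $g\mapsto\chi(g,g)$, so $\FPdim(C_\cC(\cC))=2^{n-1}$. For $n=1$ these categories are nondegenerate, and are called \emph{Ising categories}.
\end{itemize}

\subsection{Twisted doubles}\label{doubles}

For a finite group $G$ and $\omega\in H^3(G,\mathbb{C}^\times)$, the center $\cZ(\Vect_G^\omega)$ is nondegenerate of dimension $|G|^2$. We need only its objects supported on a central element $z\in G$ \cite{DPR}. They are the projective representations of $G$ for a $2$-cocycle depending on $\omega$ and $z$, and every invertible object is of this kind for some $z$. For trivial $z$ they form $\Rep(G)$ with its usual symmetric braiding. If $s$ is supported on a central involution $z$ and $v\in\Rep(G)$, then $M_{v,s}$ is given by the action of $z$ on $v$.

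For the quaternion group, $H^2(Q_8,\mathbb{C}^\times)=0$ and $H^3(Q_8,\mathbb{C}^\times)\cong\mathbb{Z}/8\mathbb{Z}$. A generator of the latter restricts to a generator of $H^3(K,\mathbb{C}^\times)$ for every subgroup $K$ \cite[Chapter XII, \S\S7 \& 11]{CE}.

\section{Nondegenerate covers from the quaternion group}\label{small}

\begin{proposition}\label{q8}
Let $\gamma$ be any generator of $H^3(Q_8,\mathbb{C}^\times)$. Then $\cZ(\Vect_{Q_8}^\gamma)_\ad$ is a nonsymmetrically braided category $\cC(\chi_2^0,\tau)$ which has a minimal nondegenerate cover.
\end{proposition}

\begin{proof}
Put $\cZ:=\cZ(\Vect_{Q_8}^\gamma)$. Let $z$ be the central involution of $Q_8$, let $A\cong(\mathbb{Z}/2\mathbb{Z})^{\oplus2}$ be the group of linear characters, and let $v$ be the irreducible representation of dimension $2$. Since $H^2(Q_8,\mathbb{C}^\times)=0$, some invertible $s\in\cZ$ is supported on $z$. Thus $\cZ$ has exactly eight invertible objects, namely $g$ and $g\otimes s$ for $g\in A$.

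The four objects $g\otimes s$ have a common square $t\in A$. An automorphism of $Q_8$ of order $3$ fixes $\gamma$, because $|\mathrm{Aut}(\mathbb{Z}/8\mathbb{Z})|=4$, so it induces a tensor autoequivalence of $\cZ$. This autoequivalence permutes the objects $g\otimes s$, and therefore fixes $t$, while it cyclically permutes the nontrivial elements of $A$. So $t$ is trivial and $s$ generates a fusion subcategory $\cP$ of rank $2$. The associator of $\cP$ is the restriction of $\gamma$ to $\langle z\rangle$, which is nontrivial, so the hexagon axiom gives $M_{s,s}=-1$. Hence $\cP$ is nondegenerate, and $\cD:=C_\cZ(\cP)$ is nondegenerate of dimension $32$.

Set $x:=v\otimes s$. Then $x\otimes x\cong v\otimes v\cong\bigoplus_{g\in A}g$, so $x$ generates a Tambara-Yamagami category $\cC$ of dimension $8$. Each $g\in A$ centralizes $\Rep(Q_8)$ and $s$, while $M_{v,v}=1$ and $M_{v,s}=M_{s,v}=M_{s,s}=-1$. Therefore
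\[
M_{g,x}=1,\qquad M_{x,s}=1,\qquad M_{x,x}=-1.
\]
So $\cC$ is nonsymmetric with $\chi=\chi_2^0$, and $\cC\subset\cD$. This cover is minimal as $32=8\cdot4$. Lastly, $\cC$ lies in $C_\cZ(\cZ_\pt)=\cZ_\ad$, which has dimension $64/8=8$ by (\ref{cent}), so $\cC=\cZ_\ad$.
\end{proof}

\section{Nondegenerate covers of Tambara-Yamagami categories}\label{general}

\subsection{Nonsymmetric $\chi_{2n}^0$ braidings}\label{zero}

In the next three lemmas $\cC=\cC(\chi_{2n}^0,\tau)$ has a nonsymmetric braiding $(q,\alpha)$, and $\cD$ is a minimal nondegenerate cover of $\cC$. Thus $\alpha^2=-1$ and $\FPdim(\cD)=|A|\,\FPdim(\cC)\in\mathbb{Z}$. Restricting (\ref{twist}) to the unit summands of $g\otimes g$ and $x\otimes x$ gives $\theta_g^2=1$ and $\theta_x^2=-1$.

If $y\in\cD$ is simple, then so is each $g\otimes y$, and $g\mapsto M_{g,y}$ is a character of $A$. We call the unique $a\in A$ such that $M_{g,y}=\chi(a,g)$ for all $g\in A$ the \emph{degree} of $y$. Degrees add under $\otimes$.

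\begin{lemma}\label{grading}
Every $a\in A$ is the degree of a simple object of $\cD$, and the simple objects of degree $0$ are those of $\cC$.
\end{lemma}

\begin{proof}
The degrees which occur form a subgroup of $A$. Any $g\in A$ orthogonal to this subgroup centralizes $\cD$, so $g=0$ and the subgroup is $A$. The objects of degree $0$ form $C_\cD(\cC_\pt)$, which contains $\cC$ and has the same dimension as $\cC$ by (\ref{cent}).
\end{proof}

\begin{lemma}\label{square}
If $y\in\cD$ is simple of degree $a\neq0$, then $M_{x,y}^2=-\id$.
\end{lemma}

\begin{proof}
Two applications of (\ref{Smult}) give
\[
S_{x,y}^2=\dim(y)^2\sum_{g\in A}\chi(a,g)=0,\qquad\text{hence}\qquad\dim(x)S_{y\otimes y^\ast,x}=S_{y,x}S_{y^\ast,x}=0.
\]
In particular $y\otimes y^\ast$ does not centralize $x$ (compare \cite[Proposition 3.22]{DGNO}). But $y\otimes y^\ast$ has degree $0$, so it lies in $\cC$, where every invertible object centralizes $x$. Therefore $x\subset y\otimes y^\ast$. Equivalently $y\subset x\otimes y$, and so
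\[
x\otimes y\subset x\otimes x\otimes y\cong\bigoplus_{g\in A}g\otimes y.
\]
By (\ref{twist}), $\theta_{g\otimes y}=\theta_g\theta_y\chi(a,g)=\pm\theta_y$ for all $g\in A$. Hence $\theta_{x\otimes y}^2$ is the scalar $\theta_y^2$, and (\ref{twist}) gives $M_{x,y}^2=\theta_x^{-2}\,\id=-\id$.
\end{proof}

\begin{lemma}\label{key}
We have $q(a)=-1$ for every nonzero $a\in A$.
\end{lemma}

\begin{proof}
Choose a simple object $y$ of degree $a$. The braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, used twice, gives
\[
\sigma_1(\sigma_2\sigma_1^2\sigma_2)=\sigma_2\sigma_1\sigma_2\sigma_1\sigma_2=\sigma_2^2\sigma_1\sigma_2^2.
\]
On $x\otimes x\otimes y$ the braid $\sigma_2\sigma_1^2\sigma_2$ acts as $M_{x\otimes x,y}$ by the hexagon axioms. Thus, suppressing associators,
\begin{equation}\label{identity}
(c_{x,x}\otimes\id_y)\,M_{x\otimes x,y}=(\id_x\otimes M_{x,y})(c_{x,x}\otimes\id_y)(\id_x\otimes M_{x,y}).
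\end{equation}
Recall that $q=q^{-1}$, and set $T:=\mathrm{Tr}(c_{x,x}\otimes\id_y)=\alpha\dim(y)\sum_gq(g)$, which is nonzero by (\ref{data}). The left side of (\ref{identity}) acts on the summand $g\otimes y$ by the scalar
\[
\alpha\,q(g)\chi(a,g)=\alpha\,q(a)q(a+g),
\]
so its trace is $q(a)T$. The right side has trace $-T$, by cyclicity of the trace and Lemma \ref{square}.
\end{proof}

\begin{proposition}\label{alternating}
Let $\gamma$ be any generator of $H^3(Q_8,\mathbb{C}^\times)$. For nonsymmetrically braided $\cC=\cC(\chi_{2n}^0,\tau)$ with $n\geq1$, the following are equivalent:
\begin{itemize}
\item[\textnormal{(1)}] $\cC$ has a minimal nondegenerate cover;
\item[\textnormal{(2)}] $n=1$ and $\tau=1/2$;
\item[\textnormal{(3)}] $\cC$ is braided equivalent to $\cZ(\Vect_{Q_8}^\gamma)_\ad$ or $\cZ(\Vect_{Q_8}^\gamma)_\ad^\rev$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (1). Lemma \ref{key} and (\ref{data}) give $-1=\alpha^2=\tau(2-|A|)$. Squaring yields $(|A|-2)^2=|A|$. As $|A|>1$, we get $|A|=4$ and then $\tau=1/2$, which is (2).

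Proposition \ref{q8} shows that (3) implies (1), since $\cD^\rev$ is a minimal nondegenerate cover of $\cC^\rev$ whenever $\cD$ is one of $\cC$.

Finally, (2) forces $\sum_gq(g)=-2$, so $q=-1$ on the three nonzero elements of $A$. A category satisfying (2) is therefore determined by $\alpha=\pm i$. The two categories in (3) satisfy (2) by what we have just proved, and they realize both values of $\alpha$ because reversing the braiding inverts $\alpha$. So (2) implies (3).
\end{proof}

\begin{note}
As fusion categories, $\cC(\chi_2^0,1/2)\simeq\Rep(D_4)$ and $\cC(\chi_2^0,-1/2)\simeq\Rep(Q_8)$, where $D_4$ is dihedral of order $8$ \cite[Section 4]{TamYam}. So the Tambara-Yamagami counterexamples of dimension $8$ are the nonsymmetric braidings on $\Rep(Q_8)$. Figure 4 of the September 2021 preprint of \cite{Sch} assigns the two signs of $\tau$ the other way around. This does not affect the classification theorem there, which is phrased as in (3).

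The sign can be confirmed without Lemma \ref{key}. In the proof of Proposition \ref{q8}, the eigenvalues of $c_{x,x}$ are proportional to those of the flip on $v\otimes v$. The flip is $-1$ on the trivial representation $\Lambda^2v$ and $+1$ on the other three summands. Hence $\sum_gq(g)=-2$ and $\tau=1/2$.
\end{note}

\subsection{$\chi_n^1$ braidings}\label{one}

The following construction is that of \cite[Section 4.2]{Sch}.

\begin{proposition}\label{ising}
With any braiding $(q,\alpha)$, the category $\cC=\cC(\chi_n^1,\tau)$ has a minimal nondegenerate cover.
\end{proposition}

\begin{proof}
Take the basis $g_1,\ldots,g_n$ of Section \ref{TY}(ii), and choose $\tau_j=\pm1/\sqrt2$ with $\prod_j\tau_j=\tau$. For $J\subset\{1,\ldots,n\}$ we have $q(\sum_{j\in J}g_j)=\prod_{j\in J}q(g_j)$, so $\alpha^2=\prod_j\tau_j(1+q(g_j))$. We may therefore choose square roots $\alpha_j$ of $\tau_j(1+q(g_j))$ with $\prod_j\alpha_j=\alpha$. Let $\cI_j$ be the Ising category on the group $\langle g_j\rangle$ given by $\tau_j$, $\alpha_j$ and the restriction of $q$, and let $x_j$ be its noninvertible simple object.

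The category $\cI_1\boxtimes\cdots\boxtimes\cI_n$ is nondegenerate, of the minimal dimension $4^n=2^{n+1}\cdot2^{n-1}$. Its simple object $x':=x_1\boxtimes\cdots\boxtimes x_n$ satisfies $x'\otimes x'\cong\bigoplus_{g\in A}g$, and $c_{x',x'}=\boxtimes_jc_{x_j,x_j}$ acts on the summand $g$ by $\alpha\,q(g)^{-1}$. By Section \ref{TY}, the fusion subcategory generated by $x'$ is braided equivalent to $\cC$.
\end{proof}

\section{Braided near-group fusion categories}\label{near}

J.\ Thornton proved that, up to braided equivalence, exactly seven braided near-group fusion categories are neither symmetric nor Tambara-Yamagami \cite[Theorem III.4.6]{Tho}. Their ranks are $2,2,2,2,3,3,4$. We recall their extensions, which are also given in \cite[Section 5]{Sch}.

\begin{example}\label{seven}
A nonsymmetrically braided fusion category of rank $2$ has trivial symmetric center. The four categories of rank $2$ are also spherical \cite{Ost}, so each is a minimal modular extension of itself.

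Now let $\cD$ be one of the modular categories $\cC(\mathfrak{sl}_2,4)$, $\cC(\mathfrak{sl}_2,4)^\rev$ and $\cC(\mathfrak{sl}_3,3)$ \cite[Section 3.3]{BK}. The simple objects of $\cD_\ad$ are those whose highest weight lies in the root lattice. For $\mathfrak{sl}_2$ they have dimensions $1,1,2$, and the other two simple objects of $\cD$ have dimension $\sqrt3$. For $\mathfrak{sl}_3$ they have dimensions $1,1,1,3$, and the other six have dimension $2$. So $\cD_\ad$ is near-group, is not Tambara-Yamagami, and contains $\cD_\pt$. By (\ref{cent}) its symmetric center is $\cD_\pt$, so it is nonsymmetric and $\cD$ is a minimal modular extension of it. The two categories of rank $3$ obtained in this way are inequivalent, since their noninvertible simple objects have twists $e^{2\pi i/3}$ and $e^{-2\pi i/3}$. This accounts for all seven categories.
\end{example}

\begin{theorem}[Schopieray \cite{Sch}]\label{main}
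Up to braided equivalence, the braided near-group fusion categories which have a minimal modular extension are exactly the following:
\begin{itemize}
\item[\textnormal{(a)}] $\cZ(\Vect_{Q_8}^\gamma)_\ad$ and $\cZ(\Vect_{Q_8}^\gamma)_\ad^\rev$, where $\gamma$ generates $H^3(Q_8,\mathbb{C}^\times)$;
\item[\textnormal{(b)}] the categories $\cC(\chi_n^1,\tau)$, for all $n\geq1$, both values $\tau=\pm2^{-n/2}$, and all braidings;
\item[\textnormal{(c)}] the symmetrically braided near-group fusion categories;
\item[\textnormal{(d)}] the seven categories of Example \ref{seven}.
\end{itemize}
The remaining ones do not even have a minimal nondegenerate cover.
\end{theorem}

\begin{proof}
Let $\cC$ be a braided near-group fusion category. If $\cC$ is symmetric, then it is integral \cite[Corollary 9.9.25]{EGNO}, and its center $\cZ(\cC)$, of dimension $\FPdim(\cC)^2$, is a minimal modular extension. If $\cC$ is neither symmetric nor Tambara-Yamagami, then Example \ref{seven} provides one. Otherwise $\cC$ is a nonsymmetrically braided $\cC(\chi,\tau)$. For $\chi=\chi_n^1$ it has a minimal nondegenerate cover by Proposition \ref{ising}. For $\chi=\chi_{2n}^0$ it has one precisely when it appears in (a), by Proposition \ref{alternating}, and the categories in (a) are of this form by Proposition \ref{q8}. These covers have integer dimension, so they give minimal modular extensions.
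\end{proof}

\end{document}
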